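# Creep barrier and thermal rounding of the depinning transition in the random-field Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a driven [111] interface in the random-field Ising model (RFIM) with heat-bath dynamics, in any dimension $d\ge2$, for uniform disorder of strength $J<\Delta\le 2J$. Overhangs and backward spin flips are allowed. We prove that pinning ends at a sharp threshold $H_c$, and that the motion at low temperature is bounded on both sides by zero-temperature motion in a shifted field. With no scaling assumption, this gives the energy barrier $2(H_c-H)+O[(H_c-H)^2]$ for escape below threshold. If the usual power laws hold at $T=0$, the velocity at threshold is of order $[T\ln(1/T)]^\beta$. The rounding exponent is then $\delta=1/\beta$, and the standard scaling ansatz fails for every $\delta$.

## I. Introduction

An interface pushed through a quenched random medium stays pinned until the driving field $H$ reaches a threshold $H_c$. Just above it, the velocity is expected to grow as $(H-H_c)^\beta$. At temperature $T>0$ the interface also creeps below threshold, as observed for magnetic domain walls [1], and the transition is rounded. Following Fisher [2], the rounding is commonly described by

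$$v=T^{1/\delta}\,\Phi\big[(H-H_c)T^{-1/\beta\delta}\big].\tag{1}$$

Nowak and Usadel [3] fitted Eq. (1) to the $2d$ RFIM. Roters, Hucht, Lübeck, Nowak, and Usadel [4] treated $d=3$. They found $\beta=0.66\pm0.04$ and $\delta=2.38\pm0.2$, and proposed

$$\delta=d\nu/\beta-1,\tag{2}$$

where $\nu$ is the correlation length exponent. Later simulations kept the ansatz [5] and found Arrhenius creep, without settling the form of the barrier in $d=3$ [6].

More is known for elastic models without overhangs. Middleton [7] argued that $\delta$ is set by the way barriers vanish at threshold, which gives $\delta=1/\beta$ if they vanish linearly. A linear barrier was obtained by renormalization group methods in [8]. The closest earlier work is that of Purrello, Iguain, Kolton, and Jagla [9]. From simulations and heuristic arguments for a line that hops only forward, they concluded that Eq. (1) fails and proposed $v\sim[T\ln(T_0/T)]^\beta$ at threshold (see also [10]). The rigorous work on the driven RFIM in [11] concerns bulk reversal at $T=0$.

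Here we give proofs for the RFIM itself, with its reversible dynamics, and determine the leading coefficient of the barrier exactly. Section II defines the model. Section III locates $H_c$ and shows that it is a sharp threshold for pinning. Section IV compares finite and zero temperature and derives the barrier. These results are unconditional. The last part of Sec. IV assumes power laws at $T=0$ and determines $\delta$.

## II. Interfaces in the RFIM

We set $J=1$ and take $1<\Delta\le2$. This includes the values $\Delta=1.5$ of [3] and $\Delta=1.7$ of [4,6]. The Hamiltonian on $\mathbb Z^d$ is

$$\mathcal H=-\sum_{\langle x,y\rangle}S_xS_y-\sum_x(H+h_x)S_x ,$$

with each bond counted once and the $h_x$ independent and uniform on $[-\Delta,\Delta]$. The *layer* of $x$ is $x_1+\dots+x_d$. Spins in layers $\le0$ are held at $+1$. All other spins are free and start at $-1$.

Each free spin is updated when its own rate-one Poisson clock rings. At a ring we draw an independent noise $\eta$ with $\mathbb P(\eta>r)=(1+e^r)^{-1}$. We set $S_x=+1$ if

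$$2(n_x-d)+H+h_x+\tfrac T2\eta>0,\tag{3}$$

where $n_x$ is the number of plus neighbors, and $S_x=-1$ otherwise. This is the heat-bath rule.

Let $P_\ell(t,T,H)$ be the probability, averaged over disorder, that a given spin in layer $\ell$ is plus at time $t$. The mean displacement and velocity are

$$m(t,T,H)=\sum_{1\le\ell\le t^2}P_\ell(t,T,H),\qquad v(t,T,H)=m(t,T,H)/t .$$

The cutoff discards isolated flips far ahead of the interface. As in simulations, the observation time at $T>0$ must end before nucleation sets in. Below, $c$ and $C$ are positive constants that depend on $d$ and $\Delta$ and may change from line to line.

The dynamics is monotone. With the same clocks and noise, raising fields, initial spins, or fixed spins can only raise later spins. Hence $P_\ell$ increases with $H$ and $t$ and decreases with $\ell$.

Influence spreads at finite speed. A change beyond graph distance $R$ can affect $S_x(t)$ only if the clocks ring in order along a self-avoiding path of $R$ sites ending at $x$. For $R=\lceil4edt\rceil$ this has probability at most

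$$(2dt)^R/R!\le e^{-t}.\tag{4}$$

We call the ball of this radius the *light cone*. It contains at most $Ct^d$ sites.

At $T=0$ each spin flips at most once. It needs $k_x(H)$ plus neighbors, where the *threshold* $k_x(H)$ is the least $k$ with $2(k-d)+H+h_x>0$. For $2-\Delta<H<\Delta$ the threshold is $d-1$ (*easy*), $d$, or $d+1$ (*hard*), with respective probabilities

$$p=\frac{H+\Delta-2}{2\Delta},\qquad \frac1\Delta,\qquad q=\frac{\Delta-H}{2\Delta}.\tag{5}$$

Updating all spins in parallel gives the same final state. The *generation* $\gamma_x$ is the parallel step at which $x$ flips, with $\gamma_x=0$ for fixed spins. When $x$ flips in continuous time, one of its plus neighbors has generation at least $\gamma_x-1$. Tracing such neighbors backward and using Eq. (4), we get for $x$ in layer $\ell$

$$\mathbb P(\gamma_x\le\lceil4eds\rceil)\ge P_\ell(s,0,H)-e^{-s}.\tag{6}$$

## III. Zero Temperature

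Let $f_\ell(H)=P_\ell(\infty,0,H)$ and $m_\infty(H)=\sum_{\ell\ge1}f_\ell(H)$. This is the mean distance covered before pinning. As in [4], $H_c$ is the field at which it diverges:

$$H_c=\sup\{H:m_\infty(H)<\infty\}.$$

**Theorem 1.** (a) $2-\Delta<H_c<\Delta$.

(b) Fix $g>0$ with $[H_c-3g,H_c+3g]\subset(2-\Delta,\Delta)$. For $H_c-2g\le H<H'<H_c$,

$$f_\ell(H)\le\exp\Big[-\frac{c\,(H'-H)\,\ell}{1+m_\infty(H')}\Big].\tag{7}$$

For $H_c<H\le H_c+2g$, $f_\ell(H)\ge c(H-H_c)$ for all $\ell$.

The bound $H_c<\Delta$ was argued heuristically in [4]. The block constructions for (a) adapt ideas from polluted bootstrap percolation [11,12]. Part (b) follows the method of Duminil-Copin, Raoufi, and Tassion [13], applied to bootstrap percolation by Hartarsky [14].

*Proof of $H_c<\Delta$.* Divide the lattice into cubes $B_z=Lz+\{0,\dots,L-1\}^d$. Call a cube good if it has no hard site and each of its axis-parallel rows contains an easy site. Taking $L$ large and then $H$ close to $\Delta$ makes this as likely as we wish.

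Suppose $B_z$ is good and all cubes $B_{z-e_j}$ with $j\ne i$ have been filled with plus spins. Then its rows parallel to $e_i$ fill in lexicographic order. Indeed, every site of the next row has $d-1$ plus neighbors, so its easy site flips and the rest of the row follows.

The filled cubes therefore dominate a noisy cellular automaton in which the layer of $z$ is time. A cube is filled if it is good and at most one of its $d$ lower neighbors is unfilled. Without noise, this rule erases any finite set of unfilled cubes. The maximum of each coordinate over that set cannot increase, while the layer increases at each step.

Toom's theorem [15] states that a monotone binary automaton with this erasing property, started from the filled state, keeps each cell filled with probability near one under weak independent noise. Thus $f_\ell\ge1/2$ for all $\ell$.

*Proof of $H_c>2-\Delta$.* Call a cube open if it contains a hard site and no easy site lies within distance $d^2L$ of it. Taking $L$ large and then $H$ close to $2-\Delta$ makes this as likely as we wish. Put $\mathbf 1=(1,\dots,1)$ and $a_i=de_i-\mathbf 1$, so that $\sum_i a_i=0$. Consider the cubes with indices

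$$z(r,k)=d\sum_{i<d}r_ia_i+k\mathbf 1,\qquad r\in\mathbb Z^{d-1},\ k\ge1 .$$

Their states have a finite range of dependence, uniformly in $L$. By [16] they dominate independent states with open density near one. Lipschitz percolation [17] then gives a function $F(r)\ge1$ such that every $z(r,F(r))$ is open, $F$ changes by at most one between neighbors, and $F(r)$ has a uniform exponential tail.

Choose a hard site $y_r$ in each of these cubes. Let $M$ be the union of the orthants $\{y:y\ge y_r\}$. Shifting $z$ by $da_i$ takes $r$ to some $r'$ with $|F(r')-F(r)|\le d-1$. So $y_{r'}$ is strictly below $y_r$ in all coordinates but the $i$th, and exceeds it by less than $d^2L$ in that one.

No site of $M$ can be among the first in $M$ to flip:

- A corner $y_r$ is hard and has at least $d$ neighbors in $M$.
- An edge site $y_r+ne_i$ with $1\le n<d^2L$ is not easy and has at least $d+1$ neighbors in $M$.
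- An edge site with $n\ge d^2L$ lies strictly inside the orthant of $y_{r'}$.
- Every other site has at least $d+2$ neighbors in $M$.

A site in layer $\ell$ lies in $M$ unless $F(r)>\ell/(dL)-C$ for the laterally nearest $r$. Hence $f_\ell$ decays exponentially.

*Proof of (b).* Fix $x$ in layer $\ell$. Let $A=\{\gamma_x\le n\}$ and $\varphi=\mathbb P(A)$. The event depends only on thresholds within distance $n$ of $x$. We use the following inequality [18]. If an algorithm decides $A$ by revealing thresholds one at a time, then

$$\varphi(1-\varphi)\le\sum_y\rho_yI_y .$$

Here $\rho_y$ is the probability that $k_y$ is revealed, and $I_y$ is the probability that resampling $k_y$ changes the outcome. By Eq. (5), $2\Delta\,d\varphi/dH$ is the expected number of sites $y$ for which easy and hard give different outcomes. This is at least $\sum_yI_y$. Also $1-\varphi\ge q^{2^d}\ge c$, because a cube $x+\{0,1\}^d$ of hard sites never flips.

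Choose $j$ uniformly from $\{0,\dots,\ell-1\}$. Run the dynamics in the ball of radius $n$ with all layers $\le j$ set to plus, revealing a threshold only when its site has a plus neighbor. If $x$ never flips, $A$ fails by monotonicity. Otherwise reveal everything.

A site in layer $i$ is revealed with probability at most $2d\,f_{i-j-1}1_{i>j}+f_{\ell-j}$, where $f_0=1$. Averaging over $j$ gives $\rho_y\le(2d+1)\Sigma_\ell/\ell$, with $\Sigma_\ell=\sum_{i=0}^{\ell-1}f_i$. Therefore

$$d\varphi/dH\ge c\,\ell\varphi/\Sigma_\ell .$$

Integrate and let $n\to\infty$. For $H<H'$ within $2g$ of $H_c$ we obtain

$$f_\ell(H)\le e^{-c(H'-H)\ell/\Sigma_\ell(H')},\qquad \frac{f_\ell(H')}{\ell}\ge c\int_H^{H'}\frac{f_\ell}{\Sigma_\ell}\,dH''.\tag{8}$$

The first inequality gives Eq. (7). It also forces $\limsup_N\ln\Sigma_N(H)/\ln N=1$ for $H>H_c$, since otherwise $m_\infty$ would be finite at some field above $H_c$. Summing the second and using $f_\ell/\Sigma_\ell\ge\ln(\Sigma_{\ell+1}/\Sigma_\ell)$ gives

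$$\sum_{\ell\le N}f_\ell(H')/\ell\ge c(H'-H)\ln\Sigma_{N+1}(H).$$

Dividing by $\ln N$ yields $\lim_\ell f_\ell(H')\ge c(H'-H)$. Now let $H\downarrow H_c$. ∎

## IV. Finite Temperatures

Throughout this section $T$ is sufficiently small, $|H-H_c|\le g$, and

$$T^{-2}\le t\le e^{c_0/T}.$$

The constant $c_0\le g/(d+5)$ is chosen small enough for the estimates below. In particular, $e^{-g/T}\le t^{-d-5}$.

**Theorem 2.** (a) For all $\ell$,

$$P_\ell(t,T,H)\le P_\ell\big(t,0,H+\tfrac T2\ln 9t\big)+e^{-g/T}.\tag{9}$$

(b) There is a constant $C_0$ with the following property. If $0\le\epsilon\le T\ln t$, $s\ge T^{-2}$, and

$$t\ge C_0\,s\,\big[1+e^{2\epsilon/T}(T\ln t)^{1/d}\ln t\big],\tag{10}$$

then for all $\ell$

$$P_\ell(t,T,H)\ge\tfrac12P_\ell\big(s,0,H+\epsilon-C_0(T\ln t)^2\big)-C_0t^{-4}.\tag{11}$$

*Proof of (a).* Fix $x$ in layer $\ell$. We discard three events: the path event of Eq. (4), more than $3t$ rings at some site of the light cone, and a noise with $T\eta/2>g$ in the light cone before time $t$. Their total probability is at most $Ct^de^{-t}+Ct^{d+1}e^{-2g/T}\le e^{-g/T}$.

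For a site $y$ of the light cone with at most $3t$ rings, let $\eta_y^*$ be its largest noise up to time $t$, truncated to $[0,2g/T]$. Put $\eta^*_y=0$ at all other sites. Outside the discarded events, $S_x(t)$ is at most its value under the zero-temperature dynamics with the same clocks and random fields $\tilde h_y=h_y+T\eta_y^*/2$.

Given the ring times, these fields are independent, and

$$\mathbb E\eta_y^*\le\int_0^\infty\min(1,3te^{-r})\,dr\le\ln9t .$$

The threshold of $y$ depends only on which of the levels $a=2(d-k)-H$ are exceeded by $\tilde h_y$. Each level is either below $\Delta$ or above $\Delta+g$. Those of the second kind are never exceeded. For the first kind,

$$\mathbb P(\tilde h_y>a)\le\min\Big(1,\frac{\Delta-a+\frac T2\ln9t}{2\Delta}\Big)=\mathbb P\big(h_y+\tfrac T2\ln9t>a\big).$$

The thresholds are thus stochastically at least those at field $H+\frac T2\ln9t$, and Eq. (9) follows. ∎

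Part (b) is harder because a spin that flips uphill in energy soon flips back. We use only well separated spins of this kind, and show that each is held in place by the next spin that needs it.

*Proof of (b).* Fix $x$ in layer $\ell$. Put $n=\lceil4eds\rceil$ and $E=\frac{d+5}2T\ln t$. Let $Q$ be the set of free sites within distance $n$ of $x$.

*Step 1: separating the marginal spins.* Define

$$k_y^-=k_y(H-E),\qquad\sigma_y=k_y^--k_y(H+\epsilon)\in\{0,1\}.$$

Call $y$ *soft* if $\sigma_y=1$. This has probability $(E+\epsilon)/\Delta\le2E$. Each of the three values $(k^-_y,\sigma_y)=(k,0)$ has probability at least $c$.

Go through $Q$ in a fixed order, starting with $x$. *Select* $y\ne x$ if it is soft and no site within distance 2 has been selected earlier. Put $\hat k_y=k_y^--1$ at selected sites and $\hat k_y=k^-_y$ elsewhere. Let $\hat\gamma$ denote generations for these thresholds, with only the sites of $Q$ allowed to flip.

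Consider the sites preceding some $z$, and condition on their values $\hat k$. We claim that any one of them, $y$, is selected with conditional probability at most $CE$.

Take a configuration in which $y$ is selected. Replace $(k_y^-,1)$ by $(k_y^--1,0)$. Set $\sigma=0$ at all other sites that precede $z$ and lie within distance 2 of $y$, keeping their $k^-$. None of those sites was selected. By induction along the order, the new selected set is the old one with $y$ removed, so all the conditioned values $\hat k$ are unchanged. The map has a bounded number of preimages, and each preimage has at most $CE$ times the probability of its image. This proves the claim.

Thus an earlier selection blocks $z$ with conditional probability at most $CE$. The pair $(k_z^-,\sigma_z)$ is independent of the earlier sites. For $z\ne x$ and $k=d-1,d$, it follows that

$$\mathbb P(\hat k_z\le k\mid\text{earlier }\hat k)\ge\mathbb P(k_z^-\le k)+(1-CE)\frac{E+\epsilon}{2\Delta}\ge\mathbb P\big(k_z(H')\le k\big),$$

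where $H'=H+\epsilon-C_0(T\ln t)^2$. At $x$, each value of $\hat k_x=k_x^-$ is at least half as likely as it is for $k_x(H')$. Coupling the other sites one at a time and using Eq. (6) gives

$$\mathbb P(\hat\gamma_x\le n)\ge\tfrac12P_\ell(s,0,H')-e^{-s}.\tag{12}$$

*Step 2: preventing backward flips.* Put $\Theta=Ce^{2\epsilon/T}\ln t$. With probability at least $1-Ct^{-4}$ both of the following hold.

1. No noise in $Q$ before time $t$ has $T\eta/2<-E$.
2. For all neighbors $w,y\in Q$, every interval of length $\Theta$ in $[0,t]$ contains a ring of $w$ with $T\eta/2>\epsilon$, followed by a ring of $y$ before $w$ rings again.

Property 1 fails with probability at most $Ct^{d+1}e^{-2E/T}$. For property 2, disjoint unit intervals contain the pattern independently, each with probability at least $ce^{-2\epsilon/T}$. A union bound over $Ct^{d+1}$ pairs and integer starting times then suffices. Under property 1, any update of $y$ with at least $k_y^-$ plus neighbors gives plus.

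To each $y\in Q$ with $\hat\gamma_y<\infty$ assign, by a fixed rule, $\hat k_y$ neighbors of smaller generation. We call them its *parents*. The parents of a selected site are unselected, and an unselected site has at most one selected parent.

The *predecessors* of an unselected $y$ are its unselected parents, together with the parents of its selected parent if it has one. There are at most $4d$ of them, all within distance 2.

Set $\lambda_y=0$ for fixed spins. For other unselected $y$, let $\mu_y$ be the largest $\lambda$ among its predecessors, and define

$$\lambda_y=\begin{cases}\text{the first ring of }y\text{ after }\mu_y,&\text{if }y\text{ has no selected parent},\\ \mu_y+\Theta,&\text{otherwise}.\end{cases}$$

We show by induction on the generation that, under properties 1 and 2, $S_y=+1$ throughout $[\lambda_y,t]$. Suppose $\lambda_y\le t$. All predecessors are plus from time $\mu_y$ on, which settles the first case.

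In the second case, let $w$ be the selected parent. It has at least $k_w(H+\epsilon)$ plus neighbors after $\mu_y$. The two rings in property 2 therefore make $w$ plus and then $y$ plus. Since $y$ is not a parent of $w$, the site $w$ now has at least $k_w^-$ plus neighbors, and $y$ has at least $k_y^-$. Neither can be the first of the pair to flip back.

*Step 3: the total waiting time.* Suppose $\hat\gamma_x\le n$. There are at most $(4d)^n$ chains of predecessors from $x$ to a fixed spin, each with at most $n$ steps. The time $\lambda_x$ is the time needed to traverse one of them by the above rule.

Given the disorder, the waits for rings along a fixed chain are independent unit exponentials. Their sum exceeds $Cn$ on some chain with probability at most $(4d)^n2^ne^{-Cn/2}\le e^{-n}$.

It remains to count delays $\Theta$. We use the counting argument for greedy lattice animals [19]. Let $N=\lceil CE^{1/d}n\rceil$, so that $1/T\le N\le n$. A site is a parent of at most $2d$ others. A chain with $2dN$ or more delays therefore yields $N$ distinct soft sites, visited from $x$ in a total distance of at most $4n$. The number of such sequences of sites is at most

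$$2^{dN}\binom{4n+dN}{dN}\le(C'n/N)^{dN}.$$

Each consists of soft sites with probability at most $(2E)^N$. For $C$ large enough, the probability that one exists is at most $e^{-N}$.

Outside an event of probability $Ct^{-4}$ we thus have $\lambda_x\le Cn+2dN\Theta$. By Eq. (10) this is at most $t$ if $C_0$ is large. Step 2 and Eq. (12) now give Eq. (11). ∎

At long times Eq. (9) can be improved by restarting the interface.

**Lemma.** If $T^{-2}\le s\le t$ and $P_\ell(s,0,H+\frac T2\ln9s)\le t^{-d-5}$ for some $\ell\ge1$, then $v(t,T,H)\le3\ell/s$.

*Proof.* Let $n=\lceil t/s\rceil$ and fix $x$ in layer $n\ell+1$. Freeze the spins outside its light cone for time $ns$ at their initial values. By Eq. (4) this changes $S_x(ns)$ with probability at most $e^{-t}$.

For $0\le j<n$, start a copy of the process at time $js$ from a flat interface, with layers $\le j\ell$ held at plus. Use the same fields, clocks, and noise. By Eq. (9), $P_{\ell+1}(s,T,H)\le2t^{-d-5}$. So, except with probability $Cnt^d\,t^{-d-5}$, every copy $j$ is minus at time $(j+1)s$ on all sites of the cone above layer $(j+1)\ell$.

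By induction and monotonicity, the same then holds for the frozen process. Hence $P_{n\ell+1}(t,T,H)\le Ct^{-4}$ and $m\le n\ell+Ct^{-2}$. ∎

Apply the lemma at $H=H_c-u$ with $s=\frac19e^{2(u-2\epsilon)/T}$, where $\epsilon>0$. The shifted field is $H_c-2\epsilon$, and Eq. (7) with $H'=H_c-\epsilon$ supplies $\ell$. Whenever $T^{-2}\le s\le t$ we obtain

$$v(t,T,H_c-u)\le C\,\frac{1+m_\infty(H_c-\epsilon)}{\epsilon}\;\ln t\;\,e^{-2(u-2\epsilon)/T}.\tag{13}$$

We can now determine the energy barrier.

**Theorem 3.** There is a constant $C_1$ with the following property. Let $H=H_c-u$ with $u>0$ sufficiently small, and let $t=e^{U/T}$ with $0<U\le c_0$. As $T\to0$:

(a) $m(t,T,H)$ stays bounded if $U<2u$.

(b) $m(t,T,H)\to\infty$ if $U>2u+C_1u^2$.

(c) $\limsup T\ln v\le-2u$ if $U\ge2u$.

If, in addition, $\liminf_{s\to\infty}v(s,0,H')>0$ for all $H'>H_c$, then $\liminf T\ln v\ge-2u-C_1u^2$ for $2u+C_1u^2<U\le3u$.

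*Proof.* Summing Eq. (9) gives $m\le m_\infty(H+U/2+T\ln3)+1$, which proves (a). For (c), use Eq. (13) with fixed $\epsilon$ and then let $\epsilon\to0$.

For the remaining claims take $C_1=20C_0$ and $\epsilon=u+10C_0u^2$. If $2\epsilon<U\le3u$, Eq. (10) allows $s=\exp[(U-2\epsilon+o(1))/T]$. Summing Eq. (11) over $\ell\le s^2$ gives

$$m(t,T,H)\ge\tfrac12m(s,0,H_c+C_0u^2)-C_0t^{-2}.$$

The right side diverges by the definition of $H_c$. Monotonicity in $t$ extends (b) to larger $U$. Under the additional assumption the right side is at least a constant times $s$, which gives the last claim. ∎

The barrier for escape is therefore

$$2(H_c-H)+O\big[(H_c-H)^2\big].$$

Its leading coefficient depends on neither $d$ nor $\Delta$.

Thermal rounding relates $\delta$ to exponents at $T=0$, whose existence we must assume. We use the following hypotheses, for small $\epsilon>0$ and positive exponents $\omega,\beta,\kappa$.

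- **(H1)** $m_\infty(H_c-\epsilon)\le C\epsilon^{-\omega}$.
- **(H2)** $c\epsilon^\beta\le v(t,0,H_c+\epsilon)\le C\epsilon^\beta$ for $t\ge\epsilon^{-\kappa}$.
- **(H3)** $P_\ell(t,0,H_c+\epsilon)\le e^{-\sqrt t}$ for $t\ge\epsilon^{-\kappa}$ and $\ell\ge C\epsilon^\beta t$.

(H1) and (H2) are the laws in Eqs. (5) and (7) of [4], together with a relaxation time that diverges at most as a power. (H3) says that no precursor runs far ahead of the interface. It is used only to extend one bound to long times.

Fix $K>\max(\kappa,\omega+\beta+2,4)$. Call $t$ *admissible* if $T^{-K}\le t\le\exp(T^{-1/(4d)})$. Constants may now also depend on $K$ and on the hypotheses.

**Theorem 4.** (a) Assume (H2). For small $T$ and small $H-H_c\ge0$,

$$c\,\big[H-H_c+T\ln(1/T)\big]^\beta\le v(t,T,H)\le C\,\big[H-H_c+T\ln(1/T)\big]^\beta.\tag{14}$$

The lower bound holds for all admissible $t$. The upper bound holds for $t=T^{-K}$, and under (H3) for all admissible $t$.

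(b) Assume (H1) and the lower bound in (H2). Then Eq. (1) fails for every $\delta>0$ and every choice of admissible times $t_T$. That is, $T^{-1/\delta}v(t_T,T,H_c+\xi T^{1/\beta\delta})$ cannot converge, uniformly for $\xi$ near 0, to a continuous function $\Phi(\xi)$ with $\Phi(0)>0$.

*Proof.* (a) Take $\epsilon=T\ln(1/T)/(4d)$ in Theorem 2(b). For admissible $t$,

$$e^{2\epsilon/T}(T\ln t)^{1/d}\ln t\le T^{1/(8d)},\qquad C_0(T\ln t)^2\le\epsilon/2 .$$

We may thus take $s=t/(2C_0)$. Summing Eq. (11) gives

$$v(t,T,H)\ge c\,v(s,0,H+\epsilon/2)-C_0t^{-3}.$$

Since $K>\kappa$, (H2) applies, and $t^{-3}=o(T^\beta)$. This proves the lower bound.

For $t=T^{-K}$, the upper bound follows by summing Eq. (9) and applying (H2). For longer times use the lemma with $s=T^{-K}$ and $\ell=\lceil C(H-H_c+\frac T2\ln9s)^\beta s\rceil$. Its condition follows from (H3), because $e^{-\sqrt s}\le e^{-1/T^2}\le t^{-d-5}$.

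(b) Suppose the convergence holds. At $\xi=0$, the lower bound in Eq. (14) forces $1/\delta<\beta$. Then $T\ln(1/T)=o(T^{1/\beta\delta})$. So for $u=\frac K2T\ln(1/T)$ the ansatz gives

$$v(t_T,T,H_c-u)\sim\Phi(0)T^{1/\delta}\gg T^\beta .$$

But Eq. (13) with $\epsilon=T$, together with (H1), gives $v(t_T,T,H_c-u)\le CT^{K-\omega-2}\ll T^\beta$. This is a contradiction. ∎

At threshold, Eq. (14) gives $\ln v/\ln T\to\beta$. Thus, in every dimension,

$$\delta=1/\beta.\tag{15}$$

This excludes the Tang–Stepanow relation $\delta=2+1/\beta$ discussed in [4]. It also reduces Eq. (2) to $d\nu=1+\beta$, which the zero-temperature data contradict. In $d=3$, Ref. [4] has $d\nu=2.29\pm0.12$ and $1+\beta=1.66\pm0.04$. In $d=2$, the values of [3] give $2.0$ and $1.33$. With the measured $\beta$, the asymptotic rounding exponent in $d=3$ is $\delta=1.52\pm0.09$.

The logarithm offers a plausible, though unproved, explanation of the larger fitted values, as suggested for elastic lines in [9]. The local exponent of $[T\ln(T_0/T)]^\beta$ is $\beta[1-1/\ln(T_0/T)]$. It matches the fits in $d=3$ and $d=2$ when $\ln(T_0/T)$ is about $2.7$ and $2.5$, respectively.

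## V. Conclusion

Near depinning, thermal noise in the RFIM acts like a shift of the driving field by $T$ times the logarithm of a waiting time. We have proved this in the form of two-sided bounds, for the full heat-bath dynamics in every dimension $d\ge2$. The sharp pinning threshold and the escape barrier $2(H_c-H)+O[(H_c-H)^2]$ need no scaling assumption.

Given the power laws at $T=0$, the velocity at threshold is of order $[T\ln(1/T)]^\beta$. The rounding exponent is then $1/\beta$, and the velocity is not a generalized homogeneous function of temperature and field. We have not proved those zero-temperature laws, nor that the velocity is positive immediately above $H_c$. The amplitude of the logarithmic law also remains open.
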